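\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\DeclareMathOperator{\ind}{ind}

\numberwithin{subsection}{section}

\begin{document}

\title[The magnetic nodal theorem: a short proof]{A short proof of the
  magnetic nodal theorem on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Berkolaiko and Weyand: if the
  $n$-th eigenvalue of a quantum graph is simple and its eigenfunction
  has $\phi$ zeros, none at a vertex, then zero magnetic flux is a
  non-degenerate critical point of the eigenvalue, of Morse index
  $\phi-(n-1)$.  The proof uses one quadratic form, the second
  variation of the energy in the function and the magnetic potential
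  together.  Each zero contributes one negative direction to this form,
  and completing a square splits the form into the magnetic Hessian and
  a part of index $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of a Schr\"odinger
operator on an interval has $n-1$ internal zeros.  On a graph with
cycles there may be more, and the excess is called the \emph{nodal
surplus}.  Background on this question, and on quantum graphs in
general, can be found in the monograph \cite{BK_book} and the review
\cite{BG}.

For discrete graphs, Berkolaiko \cite{Ber13} identified the nodal
surplus with the Morse index of the eigenvalue as a function of the
magnetic field.  Colin de Verdi\`ere \cite{CdV}, building on an idea of
Fiedler \cite{Fie}, found a more direct proof and also treated the
circle.  The discrete theory has since been developed further by
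Berkolaiko, Bronski and Goresky \cite{BBG}.

The theorem for general quantum graphs is due to Berkolaiko and Weyand
\cite{BW}, and it underlies the inverse theorem of \cite{Band} and the
nodal statistics of \cite{ABB}.  Theirs is the only proof of it known
to us.  They cut the graph into a tree and compute a Morse index for a
family of conditions at the cuts, using the oscillation theorem for
trees and strict eigenvalue interlacing.  This index is then
transferred to a non-self-adjoint family with imaginary fluxes, and
from there to real fluxes by analytic continuation.

The purpose of this paper is to prove the same theorem directly on the
original graph.  We need no cuts, no auxiliary operators, no
interlacing and no earlier nodal theorem, discrete or metric.  Beyond
the basic theory of the operator, we use only the analytic dependence
of a simple eigenpair on parameters.

Several ingredients are borrowed.  The plan of counting the index of
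one quadratic form in two ways follows \cite{CdV}, the work closest to
ours; double counts also appear in \cite{BW} and in the abstract
setting of \cite{BK_lateral}.  The additivity of the index under
completing a square is Haynsworth's inertia formula \cite{Hay}, the
substitution $f=\psi u$ goes back to Jacobi, and Wronskians were used
in this problem in \cite{CdV,BW}.  What we have not found in the
literature is Theorem~\ref{thm:form} below, which supplies a form on a
metric graph whose index is the number of zeros.
Section~\ref{sec:connection} explains why the form of \cite{CdV} does
not serve this purpose.

\section{Main results}

Let $\Gamma$ be a compact connected metric graph with vertex set $V$,
edge set $E$ and first Betti number $\beta=|E|-|V|+1$.  Loops and
multiple edges are allowed.  We orient each edge and take derivatives
along the orientation.  Integrals are over $\Gamma$ unless indicated
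otherwise.

Fix a real piecewise continuous potential $q$.  Some vertices of degree
one may be designated as Dirichlet vertices; every other vertex $v$
carries a coupling constant $\chi_v\in\R$.  Let $D$ be the space of
real continuous functions on $\Gamma$ that are in $H^1$ on each edge
and vanish at the Dirichlet vertices.  We give it the $H^1$ norm and
denote its complexification by $D_\C$.

For a magnetic potential $A\in\cA:=L^\infty(\Gamma,\R)$, let $H^A$ be
the self-adjoint operator with the quadratic form
\begin{equation*}
  h_A[u]=\int\left(|u'-iAu|^2+q|u|^2\right)+\sum_v\chi_v|u(v)|^2,
  \qquad u\in D_\C .
\end{equation*}
This is the operator $-\left(\frac{d}{dx}-iA\right)^2+q$ with
$\delta$-type conditions at the non-Dirichlet vertices.  Its spectrum
consists of eigenvalues $\lambda_1(H^A)\le\lambda_2(H^A)\le\ldots$
tending to infinity \cite{BK_book}.

Given a basis of cycles $\sigma_1,\ldots,\sigma_\beta$, the
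\emph{fluxes} of $A$ are
\begin{equation*}
  \ba(A)=\left(\oint_{\sigma_1}A,\ \ldots,\ \oint_{\sigma_\beta}A\right)
  \in\R^\beta .
\end{equation*}
(We work near zero, so there is no need to reduce them modulo $2\pi$.)
The linear map $A\mapsto\ba(A)$ is onto, as one sees by placing
constant potentials on the edges outside a spanning tree.  Two
potentials with the same fluxes differ by $\theta'$ for a Lipschitz
function $\theta$ on $\Gamma$, and
$h_{A+\theta'}[e^{i\theta}u]=h_A[u]$.  Hence $\lambda_n(H^A)$ depends
only on $\ba=\ba(A)$, and we write it as $\lambda_n(\ba)$.

\begin{theorem}[Berkolaiko--Weyand \cite{BW}]
  \label{thm:main}
  Suppose that $\lambda=\lambda_n(H^0)$ is simple and that its
  eigenfunction $\psi$ does not vanish at any non-Dirichlet vertex.
  Let $\phi$ be the number of zeros of $\psi$ in the interiors of the
  edges.  Then the function $\lambda_n(\ba)$ has a non-degenerate
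  critical point at $\ba=0$, with Morse index $\phi-(n-1)$.
\end{theorem}

From now on we assume these hypotheses and take $\psi$ to be real with
$\int\psi^2=1$.  The function $\psi$ is $C^1$ on each closed edge.  It
does not vanish identically on any edge, because every edge either has
a non-Dirichlet endpoint or is the whole graph.  By uniqueness for the
Cauchy problem, $\psi'\neq0$ wherever $\psi=0$.  In particular, the set
$Z$ of zeros inside the edges is finite, and $\phi=|Z|$.

We will introduce a quadratic form of index $\phi$ and then show that
its index exceeds that of the Hessian of $\lambda_n(\ba)$ by $n-1$.

\section{Varying the function and the potential together}

For a real quadratic form $F[x]$ we write $F(x,y)$ for the associated
symmetric bilinear form.  The \emph{kernel} of $F$ consists of the
vectors $x$ with $F(x,\cdot)=0$.  The \emph{index} $\ind F$ is the
largest dimension of a subspace on which $F$ is negative definite.  We
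compute indices by the usual dimension count: if $F$ is negative
definite on a subspace of dimension $k$ and non-negative on a subspace
of codimension $k$, then $\ind F=k$.

For $f\in D$, put
\begin{equation*}
  Q[f]=h_0[f]-\lambda\int f^2,
  \qquad
  W[f]=\psi f'-\psi' f .
\end{equation*}
The form $Q$ is negative definite on the span of the first $n-1$
eigenfunctions of $H^0$ and non-negative on its $L^2$-orthogonal
complement in $D$.  Its kernel is $\R\psi$.

Our main object is the quadratic form on $D\times\cA$ given by
\begin{equation}
  \label{eq:B}
  B[f,A]=Q[f]-2\int A\,W[f]+\int A^2\psi^2 .
\end{equation}
It arises as the coefficient of $t^2$ in
$h_{tA}[\psi+itf]-\lambda\int|\psi+itf|^2$.

\begin{theorem}
  \label{thm:form}
  The form $B$ has the following properties.
  \begin{enumerate}
  \item Its index is $\phi$.
  \item If $(f,A)$ belongs to its kernel, then $\ba(A)=0$.
  \end{enumerate}
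\end{theorem}

\section{Proof of Theorem~\ref{thm:form}}

\subsection{The index}

We first show that $B[f,A]\ge0$ whenever $f$ vanishes on $Z$.  Suppose
that $f$ vanishes in a neighborhood of $Z$ and of the Dirichlet
vertices, so that $f=\psi u$ with $u\in D$.  The pointwise identity
$\left((\psi u)'\right)^2=\psi'(\psi u^2)'+\psi^2(u')^2$ gives
\begin{equation*}
  Q[\psi u]=Q(\psi,\psi u^2)+\int\psi^2(u')^2=\int\psi^2(u')^2 .
\end{equation*}
Since $W[\psi u]=\psi^2u'$, we obtain
\begin{equation*}
  B[\psi u,A]=\int\psi^2(u'-A)^2\ge0 .
\end{equation*}
Every $f\in D$ vanishing on $Z$ is an $H^1$ limit of functions of this
kind, and $B$ is continuous in $f$.  Thus $B$ is non-negative on the
subspace $\{(f,A): f|_Z=0\}$, which has codimension $\phi$.

Next we find one negative direction at each zero.  For $z\in Z$ choose
a smooth function $f_z$ with $f_z(z)=1$, supported inside the edge
containing $z$, so that the supports for different $z$ are disjoint.
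The function $w=W[f_z]$ is continuous and $w(z)=-\psi'(z)\neq0$.  For
$\varepsilon>0$ let $A_z=w/(\psi^2+\varepsilon)$.  Then
$A_z^2\psi^2\le A_zw$, and so
\begin{equation*}
  B[f_z,A_z]\le Q[f_z]-\int\frac{w^2}{\psi^2+\varepsilon}.
\end{equation*}
As $\varepsilon\downarrow0$, the last integral increases to
$\int w^2/\psi^2$, which is infinite because $\psi(x)=O(|x-z|)$.  Fix
$\varepsilon$ so small that $B[f_z,A_z]<0$ for every $z\in Z$.  The
$\phi$ pairs $(f_z,A_z)$ have disjoint supports and are therefore
$B$-orthogonal.  Hence $B$ is negative definite on their
$\phi$-dimensional span, and $\ind B=\phi$.\qed

\subsection{The kernel}

Let $(f,A)$ be in the kernel of $B$.  Varying each argument in
\eqref{eq:B} gives
\begin{equation*}
  Q(f,g)=\int A\,W[g]\quad\text{for all }g\in D,
  \qquad\text{and}\qquad
  W[f]=A\psi^2\quad\text{a.e.}
\end{equation*}
Set $p=f'-A\psi$.  For $g$ supported inside an edge, the first equation
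says that $p'=(q-\lambda)f+A\psi'$ in the weak sense.  So $p$ has a
continuous representative on each closed edge.  The second equation
says that $\psi p=\psi'f$.

Consider $u=f/\psi$.  It is continuous wherever $\psi\ne0$, in
particular at the non-Dirichlet vertices.  Near a zero of $\psi$ we
have $\psi'\ne0$ and $u=p/\psi'$, so $u$ extends continuously to all of
$\Gamma$.  Away from the finitely many zeros, $u$ is locally absolutely
continuous and $u'=W[f]/\psi^2=A$.  The integral of $A$ over any edge
is thus the increment of $u$ along that edge, and the integral over any
cycle is zero.\qed

\section{The critical point of $\lambda_n(\ba)$}

\subsection{Second-order expansion}

We use the following standard fact of perturbation theory (see
\cite[Ch.~VII, \S4]{Kato}).  If $A=s_1A_1+\ldots+s_kA_k$ with fixed
$A_j\in\cA$, then near $s=0$ the eigenvalue $\lambda_n(H^A)$ is simple
and real-analytic in $s$, and it has an eigenfunction that is
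real-analytic in $s$ with values in $D_\C$ and equals $\psi$ at
$s=0$.\footnote{The usual argument works for any number of parameters.
  The form $h_A-\zeta$ defines a bounded operator from $D_\C$ to its
  antidual.  This operator is polynomial in $(s,\zeta)$ and is
  invertible for small $s$ and for $\zeta$ on a small circle around
  $\lambda$.  The rank-one Riesz projection is therefore analytic in
  $s$ as a map from $L^2$ to $D_\C$.  Applying it to $\psi$ gives the
  eigenfunction, whose Rayleigh quotient is the eigenvalue.  The label
  $n$ is preserved because, by min-max, each eigenvalue is continuous
  in $s$.}
In particular, $\lambda_n(\ba)$ is analytic near $0$.  Let $M$ be the
quadratic part of its Taylor series, that is, half of its Hessian.

\begin{lemma}
  \label{lem:hessian}
  The point $\ba=0$ is critical for $\lambda_n(\ba)$.  Moreover, there
  is a linear map $A\mapsto f_A$ from $\cA$ to $D$ such that
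  \begin{align}
    \label{eq:first}
    Q(f_A,g)&=\int A\,W[g]\qquad\text{for all }g\in D,\\
    \label{eq:second}
    M[\ba(A)]&=\int A^2\psi^2-Q[f_A].
  \end{align}
\end{lemma}

\begin{proof}
  Fix $A\in\cA$.  Let $\psi_t=\psi+t\dot\psi+O(t^2)$ be the analytic
  eigenfunction of $H^{tA}$, and put $f=\operatorname{Im}\dot\psi\in D$
  and $\mu(t)=\lambda_n(t\ba(A))-\lambda$.  Extend $Q(\cdot,g)$ and $W$
  to $D_\C$ by complex linearity.  The eigenvalue equation, tested
  against $g\in D$, reads
  \begin{equation}
    \label{eq:weak}
    Q(\psi_t,g)+it\int A\left(\psi_t'g-\psi_tg'\right)
    +t^2\int A^2\psi_tg=\mu(t)\int\psi_tg .
  \end{equation}
  Take $g=\psi$.  The first term vanishes, the bracket becomes
  $W[\psi_t]=tW[\dot\psi]+O(t^2)$ in $L^2$, and
  $\int\psi_t\psi=1+O(t)$.  Taking real parts, we get
  \begin{equation}
    \label{eq:mu}
    \mu(t)=t^2\left(\int A^2\psi^2-\int A\,W[f]\right)+O(t^3).
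  \end{equation}
  There is no linear term, and $\ba(A)$ can be any vector, so $0$ is a
  critical point.

  For general $g$, the imaginary part of the coefficient of $t$ in
  \eqref{eq:weak} now gives $Q(f,g)=\int A\,W[g]$.  In particular
  $\int A\,W[f]=Q[f]$, and \eqref{eq:mu} yields
  $M[\ba(A)]=\int A^2\psi^2-Q[f]$.

  Let $f_A=f-\left(\int f\psi\right)\psi$.  Since $Q(\psi,\cdot)=0$,
  this function satisfies \eqref{eq:first} and \eqref{eq:second}.  The
  kernel of $Q$ is $\R\psi$, so $f_A$ is the only solution of
  \eqref{eq:first} orthogonal to $\psi$.  It therefore depends linearly
  on $A$.
\end{proof}

\subsection{From $B$ to the Hessian}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Criticality was shown in Lemma~\ref{lem:hessian}.  By
  \eqref{eq:first}, the middle term of \eqref{eq:B} is $-2Q(f_A,f)$.
  Completing the square and using \eqref{eq:second}, we find
  \begin{equation*}
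    B[f,A]=Q[f-f_A]+M[\ba(A)].
  \end{equation*}
  In other words, $B$ is the pullback of $Q\oplus M$ under the linear
  map $(f,A)\mapsto(f-f_A,\ba(A))$ from $D\times\cA$ onto
  $D\times\R^\beta$.  Such a pullback has the same index: a negative
  definite subspace maps injectively to a negative definite subspace,
  and by surjectivity every negative definite subspace of the target
  can be lifted.  Part 1 of Theorem~\ref{thm:form} therefore gives
  \begin{equation*}
    \phi=\ind B=\ind(Q\oplus M)=(n-1)+\ind M .
  \end{equation*}

  Finally, let $\boldsymbol{a}$ be in the kernel of $M$, and choose $A$
  with $\ba(A)=\boldsymbol{a}$.  The pair $(f_A,A)$ maps to
  $(0,\boldsymbol{a})$, which is in the kernel of $Q\oplus M$.  Hence
  $(f_A,A)$ is in the kernel of $B$, and $\boldsymbol{a}=0$ by part 2
  of Theorem~\ref{thm:form}.  The critical point is non-degenerate.
\end{proof}

\section{Connection to discrete graphs and to Sturm's theorem}
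\label{sec:connection}

On a discrete graph, with an operator whose entries $h_{xy}$ are
negative on the edges, Colin de Verdi\`ere \cite{CdV} uses the form
\begin{equation*}
  A\mapsto\sum_{\{x,y\}\in E}|h_{xy}|\,\psi(x)\psi(y)\,A_{xy}^2
\end{equation*}
on potentials alone.  It has one negative coefficient for each sign
change of $\psi$.  On exact potentials it has index $n-1$, because
every function can be written as $\psi u$.

Neither property survives on a metric graph when $\psi$ has zeros.  The
analogous form $\int\psi^2A^2=B[0,A]$ is non-negative, and the
functions $\psi u$ with $u\in D$ all vanish on $Z$.  Keeping $f$ as an
independent variable restores the $\phi$ missing values $f(z)$,
$z\in Z$, and Theorem~\ref{thm:form} shows that they account for the
whole index.

Since $0\le\ind M\le\beta$, our argument also proves the known bounds
\begin{equation*}
  n-1\le\phi\le n-1+\beta
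\end{equation*}
(see \cite[Sec.~5.2]{BK_book}).  For $\beta=0$ they give $\phi=n-1$.
Thus the nodal count on trees \cite{PPA,Sch}, which is an input to the
proof in \cite{BW}, is here a consequence.

\end{document}
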